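# Zero-Sum Convex Markov Games Can Be Solved in Quasi-Polynomial Time and with Polynomially Many Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

Value iteration solves a discounted zero-sum Markov game in time polynomial in its size, its horizon and $\log(1/\epsilon)$. Convex Markov games (cMGs) have no Bellman equation, and without strong convexity the known algorithms need time polynomial in $1/\epsilon$. We give a deterministic algorithm for two-player zero-sum cMGs whose running time is quasi-polynomial in the size of the game and in $\log(1/\epsilon)$, and polynomial in the concentrability coefficient. The utility only has to be Lipschitz. We also show that $O(n^4\log^2(nG/\epsilon))$ policy-gradient queries suffice, where $n$ counts the policy parameters and $G$ is the Lipschitz constant. This second bound needs no exploration assumption and is independent of the transitions, the discount factor and the initial distribution.

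Each player's problem is convex in coordinates that depend on the opponent. For the time bound, we show that the best-response value still satisfies a subgradient inequality whose error is proportional to the subgradient. We then minimize it by an ellipsoid method that obtains its cuts recursively. For the query bound, we use a fixed-point argument to choose each query as a centerpoint in the coordinates that it induces.

## 1 Introduction

In a Markov game, each agent's payoff is a sum of rewards and is therefore linear in its occupancy measure. Convex Markov games (Gemp et al., 2024) allow concave payoffs, which can express exploration, imitation, fairness and safety. The price is the loss of dynamic programming.

Kalogiannis, Vlatakis-Gkaragkounis, Gemp and Piliouras (2025) gave the first algorithms with guarantees for the zero-sum case. Their nested policy gradient method takes $O(\epsilon^{-11/2})$ iterations. They obtain a logarithmic rate under hidden strong convexity, with polynomial dependence on the inverse moduli. They close by calling for algorithmic tools to take the place of value iteration.

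That gap is large. Shapley's (1953) method gains each bit of accuracy at polynomial cost, and so does convex programming for a single agent with a convex utility. Any rate polynomial in $1/\epsilon$ is exponential in the number of bits. Nor is there a general method to fall back on: nonconvex-nonconcave min-max problems are PPAD-hard on product domains (Bernasconi and Castiglioni, 2026) and need exponentially many queries (Bernasconi et al., 2026). So we ask:

> *Can zero-sum convex Markov games be solved to high precision without a Bellman equation?* (★)

We show that they can, in quasi-polynomial time and with polynomially many queries.

### 1.1 Technical Overview

- Against a fixed $y$, the utility $U(\cdot,y)$ is convex in the minimizer's occupancy measure. These coordinates change with $y$. Hence $\Phi=\max_yU(\cdot,y)$ is a maximum of functions that are convex in different coordinates, and the ellipsoid method does not apply to it.
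- A segment in occupancy space is a slightly bent segment in policy space. This gives a subgradient inequality with error $\kappa\|g\|\,\|a-w\|^2$. Hidden concavity in $y$ lets us transfer the inequality to $\Phi$.
- Inside a ball of radius $R$, a subgradient therefore gives a cut that is misplaced by about $\kappa R^2$, however small the subgradient is. The ellipsoid method tolerates this if the cut has depth of order $\kappa R^2$.
- A cut of that depth comes from proximal problems whose solutions lie in a ball of radius $O(\kappa R^2)$. These problems satisfy the same inequality, so we recurse. The radius is squared at each level, and there are $O(\log\log(1/\epsilon))$ levels.
- If the transitions are known, each cut is an exact halfspace in coordinates that depend on the query. Kakutani's theorem provides a query that is a centerpoint of the remaining candidates in those same coordinates.

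### 1.2 Our Contributions

**Theorem (informal).** *Consider a zero-sum cMG with $n$ policy parameters, a $G$-Lipschitz utility and concentrability coefficient $C$.*

1. *An $\epsilon$-Nash equilibrium can be computed deterministically in time*
$$\mathrm{poly}(C,\text{input length})\cdot 2^{O(\log^2(n+\log(CG/\epsilon)))}.$$
2. *Even if $C=\infty$, one can be found with $O(n^4\log^2(nG/\epsilon))$ queries to the utility and its policy gradients.*

Under the full-support assumption of Kalogiannis et al., $C\le 1/((1-\gamma)\min_s\varrho(s))$. Part 1 thus keeps their polynomial dependence on these parameters. It replaces the polynomial in $1/\epsilon$ by a quasi-polynomial in $\log(1/\epsilon)$, and it drops smoothness.

Part 1 follows from a result on min-max problems with opponent-dependent hidden convexity (Section 3). Part 2 shows that no superpolynomial query lower bound holds for zero-sum cMGs with known dynamics.

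**Scope.** Both algorithms are planning methods with accurate oracles. The first is not polynomial-time. The second is efficient in queries only.

## 2 Preliminaries

**Notation.** Norms are Euclidean, $B(z,R)$ is a closed ball, and $\log$ has base 2. For a function $h$ on a convex set $X$, we write $g\in\partial h(w)$ if
$$h(a)\ge h(w)+\langle g,a-w\rangle-o(\|a-w\|)\quad\text{as }a\to w\text{ in }X.$$
A minimizer has $0\in\partial h$. For smooth $q$ we have $\partial(h+q)=\partial h+\nabla q$. For convex $h$ this is the usual subdifferential. An *evaluation oracle* returns a function's value at a rational point to any requested accuracy.

### 2.1 Convex Markov Games

The dynamics consist of finite sets $\mathcal S,\mathcal A,\mathcal B$, a transition kernel $P$, a discount $\gamma\in[0,1)$ and an initial distribution $\varrho$. The policy sets are $\mathcal X=\Delta(\mathcal A)^{\mathcal S}$ and $\mathcal Y=\Delta(\mathcal B)^{\mathcal S}$, and $n=|\mathcal S|(|\mathcal A|+|\mathcal B|)$.

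A profile $(x,y)$ has a state transition matrix $P_{x,y}$ and a state occupancy $d^{x,y}$, the solution of $d=(1-\gamma)\varrho+\gamma P_{x,y}^\top d$. The players' occupancy measures are
$$\lambda_1(x,y)=(d_s^{x,y}x_s)_{s},\qquad \lambda_2(x,y)=(d_s^{x,y}y_s)_{s}.$$
For fixed $y$, the set $\lambda_1(\mathcal X,y)$ is the polytope defined by the flow equations. Each of its points is the occupancy measure of the policy obtained by normalizing it state by state (Puterman, 1994).

**Definition 1.** A *zero-sum cMG* consists of dynamics and a utility $U:\mathcal X\times\mathcal Y\to\mathbb R$ such that:

- for every $y$, $U(\cdot,y)$ is a convex function of $\lambda_1(\cdot,y)$;
- for every $x$, $U(x,\cdot)$ is a concave function of $\lambda_2(x,\cdot)$.

We assume that $U$ is $G$-Lipschitz in each argument, with $G\ge1$.

This is the hidden convexity on which the analysis of Kalogiannis et al. rests. We assume it directly. Writing $U=F(\lambda_1,\lambda_2)$ with $F$ convex-concave would not be enough, because changing $x$ also moves $\lambda_2$.

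The *gap* of a profile is
$$\mathrm{gap}(x,y)=\max_bU(x,b)-\min_aU(a,y).$$
A profile with gap at most $\epsilon$ is an $\epsilon$-Nash equilibrium.

Let $\bar d$ be the state occupancy of the uniform profile. States with $\bar d_s=0$ are never visited and do not affect $U$, so we delete them. A *concentrability coefficient* is an integer $C$ with $d^z_s\le C\,d_s^{z'}$ for all profiles $z,z'$ and all states $s$. If $\varrho$ has full support, we may take $C=\lceil 1/((1-\gamma)\min_s\varrho(s))\rceil$.

**Lemma 2.1.** *Fix $y$ and $x,a\in\mathcal X$, and suppose $d=d^{x,y}$ and $d'=d^{a,y}$ are positive. For $t\in[0,1]$ define a policy $m(t)$ by*
$$m(t)_s=x_s+\theta_s(t)(a_s-x_s),\qquad \theta_s(t)=\frac{td_s'}{(1-t)d_s+td_s'}.$$
*Then $\lambda_1(m(t),y)=(1-t)\lambda_1(x,y)+t\lambda_1(a,y)$. Moreover, for every $g\in\partial U(\cdot,y)(x)$,*
$$U(a,y)-U(x,y)\ \ge\ \sum_s\frac{d_s'}{d_s}\langle g_s,a_s-x_s\rangle. \tag{1}$$

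*Proof.* The mixture lies in the flow polytope, and normalizing it gives $m(t)$. Hence $U(m(t),y)\le(1-t)U(x,y)+tU(a,y)$. Subtract $U(x,y)$, divide by $t$, and let $t\to0$, using $\theta_s'(0)=d_s'/d_s$. ∎

### 2.2 Optimization Tools

**Definition 2.** A function $h$ on a convex set $X$ is *$\kappa$-bent convex* if for all $x,a\in X$ and $t\in[0,1]$ there is $m\in X$ with
$$\|m-(1-t)x-ta\|\le\kappa\, t(1-t)\|a-x\|^2,\qquad h(m)\le(1-t)h(x)+th(a).$$

**Lemma 2.2.** *If $h$ is $G$-Lipschitz and $\kappa$-bent convex, then $h+\kappa G\|\cdot\|^2$ is convex, and*
$$h(a)\ \ge\ h(w)+\langle g,a-w\rangle-\kappa\|g\|\,\|a-w\|^2\quad\text{for all }a,w\in X,\ g\in\partial h(w). \tag{2}$$

Weak convexity would give (2) with $G$ in place of $\|g\|$. Our algorithm depends on having $\|g\|$ there.

We use two standard facts from Grötschel, Lovász and Schrijver (1988).

**Fact 1** (their Section 4.3, applied to the truncated epigraph). A convex function on a rational polytope, given by an evaluation oracle and a Lipschitz bound, can be minimized to additive error $\delta$ in deterministic time polynomial in the input length and $\log(1/\delta)$.

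**Fact 2** (their Theorem 3.2.1). Let $K\subseteq B(z,R)\subset\mathbb R^n$ be a ball of radius $r$. Suppose a procedure, given $x\in B(z,R)$, either stops or returns $g\ne0$ with $\langle g,a-x\rangle\le0$ for all $a\in K$. Then the central-cut ellipsoid method makes it stop within $O(n^2\log(2nR/r))$ calls, all at points of polynomial encoding length. Centers outside $B(z,R)$ are cut off by the ball itself.

## 3 High-Precision Min-Max Optimization under Hidden Convexity

Let $X,Y$ be compact convex sets, and let $f:X\times Y\to\mathbb R$ be $G$-Lipschitz in each argument. Assume that all the functions $f(\cdot,y)$ and $-f(x,\cdot)$ are $\kappa$-bent convex, with $\kappa>0$. The bending may depend arbitrarily on the opponent. Put $\Phi(x)=\max_yf(x,y)$.

### 3.1 The Best-Response Value

A subgradient of a maximum is in general an average of subgradients of the active functions. Cancellation in that average would destroy (2), whose error must be proportional to the norm of the result. The next theorem shows that a single best response always suffices.

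**Theorem 3.1.** *The function $\Phi$ is $G$-Lipschitz, and $\Phi+\kappa G\|\cdot\|^2$ is convex. For every $w\in X$ and $g\in\partial\Phi(w)$, some best response $\bar y$ to $w$ satisfies $g\in\partial f(\cdot,\bar y)(w)$. Consequently $\Phi$ satisfies (2), and $f$ has a saddle point.*

### 3.2 Nested Deep Cuts

Now let $X,Y$ be rational polytopes in spaces of dimension at most $n$, with diameters at most $D$. Assume $\kappa D\ge1$ and $0<\epsilon\le GD$. Let $I$ be the encoding length of $X,Y,\kappa,G,D,\epsilon$, and put
$$N=\lceil n+\kappa D\rceil+2,\qquad\Lambda=\log(NGD/\epsilon).$$

**Theorem 3.2.** *Given an evaluation oracle for $\Phi$, a deterministic algorithm finds $x\in X$ with $\Phi(x)\le\min\Phi+\epsilon$ in time*
$$\mathrm{poly}(N,I)\cdot(n\Lambda)^{O(\log(2\Lambda/\log N))}.$$
*Given only an evaluation oracle for $f$, a pair with duality gap at most $\epsilon$ can be found in time $\mathrm{poly}(N)\,2^{O(\log^2(n+I))}$.*

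The algorithm uses the parameters
$$\bar\sigma=4\kappa G,\qquad r_j=\frac{N^{-2^{j-1}}}{2^{14}\kappa},\qquad R_j=16r_j,\qquad\tau_j=\frac{\epsilon}{2ND}\,8^{1-j}\qquad(j\ge1).$$

**Algorithm 1.**

$\mathtt{Cut}_j(\phi,x)$:

1. Set $\sigma\leftarrow\bar\sigma$, $\ w\leftarrow\arg\min_X\big(\phi+\frac{\bar\sigma}2\|\cdot-x\|^2\big)$ and $g\leftarrow\bar\sigma(x-w)$.
2. If $\|g\|\le\tau_j$, return $(w,g)$ as *flat*.
3. If $\|x-w\|\ge r_j$, return $(w,g)$ as *deep*.
4. Set $\sigma\leftarrow\sigma/2$ and $(w,g')\leftarrow\mathtt{Solve}_j\big(\phi+\frac\sigma2\|\cdot-x\|^2,\,x\big)$. Set $g\leftarrow g'+\sigma(x-w)$ and go to step 2.

$\mathtt{Solve}_j(\phi,z)$: Run the ellipsoid method in $B(z,R_j)$. At each query $x$, call $\mathtt{Cut}_{j+1}(\phi,x)$. If the answer $(w,g)$ is flat, return it. Otherwise keep the halfspace $\{a:\langle g,a-x\rangle\le0\}$.

*Main loop:* Start at any $x\in X$. Compute $(w,g)=\mathtt{Cut}_1(\Phi,x)$ and set $x\leftarrow w$. Repeat until an answer is flat or $\lceil2^{17}N^3\Lambda\rceil$ rounds have passed. Output $x$.

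Only step 1 evaluates $\Phi$, and it is a strongly convex program.

## 4 Main Results for Convex Markov Games

Throughout this section, $0<\epsilon\le1$.

### 4.1 Quasi-Polynomial Time

**Lemma 4.1.** *In a zero-sum cMG with concentrability coefficient $C$, all the functions $U(\cdot,y)$ and $-U(x,\cdot)$ are $nC^3$-bent convex.*

**Theorem 4.2.** *Consider a zero-sum cMG given by rational dynamics, an evaluation oracle for $U$, and the bounds $G$ and $C$. Let $I$ be the encoding length of these data and of $\epsilon$. Put $N=nC$ and $\Lambda=\log(NG/\epsilon)$. A profile with gap at most $\epsilon$ can be computed deterministically in time*
$$\mathrm{poly}(N,I)\cdot(n\Lambda)^{O(\log(2\Lambda/\log N))}.$$

For example, suppose $G\le N$ and $\epsilon=N^{-k}$ with $k\ge2$. The time is then $\mathrm{poly}(I)\,(Nk)^{O(\log k)}$, whereas a rate polynomial in $1/\epsilon$ gives $N^{\Theta(k)}$.

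### 4.2 Polynomially Many Queries

A *query* is a profile $(x,y)$ in which all action probabilities are positive. The answer consists of $U(x,y)$, an element of $\partial U(\cdot,y)(x)$ and an element of $\partial(-U(x,\cdot))(y)$. For differentiable $U$, these can be the two policy gradients, the second one negated. The dynamics are known, and computation between queries is unrestricted.

**Theorem 4.3.** *In every zero-sum cMG, a deterministic algorithm finds a profile with gap at most $\epsilon$ using*
$$O\big(n^3|\mathcal S|\log^2(nG/\epsilon)\big)$$
*queries. The implied constant is absolute. In particular, it does not depend on $P$, $\gamma$ or $\varrho$.*

**Algorithm 2.** For profiles $z=(x,y)$ and $a=(a^1,a^2)$, write
$$\Theta_z(a)=\big(\lambda_1(a^1,y),\ \lambda_2(x,a^2)\big)\in\mathbb R^n.$$

1. Let $\mathcal M$ be a fine net of candidate profiles.
2. While $\mathcal M$ is nonempty, choose $z$ such that $\Theta_z(z)$ is a centerpoint of $\Theta_z(\mathcal M)$, and query it. Form the gradient $p$ of a slightly regularized game in the coordinates $\Theta_z$. Delete every $a$ with $\langle p,\Theta_z(a)-\Theta_z(z)\rangle\ge0$.
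3. Estimate the gap of each profile chosen in step 2, and output the best one.

Appendix D.2 specifies the net and the regularizer, and proves that such a $z$ exists.

## 5 Conclusion and Future Work

Zero-sum cMGs can be solved to high precision even though they have no Bellman equation. This answers (★), with a quasi-polynomial loss in time and a polynomial number of queries.

We have not obtained polynomial time, and Theorem 4.3 shows that no query lower bound can rule it out. We also do not know whether the time can be made polynomial in $\log C$ in place of $C$. Finally, step 2 of Algorithm 2 is an explicit fixed-point problem that involves only the dynamics and the earlier cuts. An efficient method for it would be a natural route to both improvements.

# Appendix

**Roadmap.** Appendix A discusses earlier work and the ideas we borrow. Appendix B proves Lemma 2.2 and Theorem 3.1. Appendix C proves Theorem 3.2. Appendix D proves the results of Section 4.

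## A Further Related Work

**Convex Markov games and hidden convexity.** Gemp et al. (2024) prove that equilibria exist. Barakat et al. (2026) identify them with first-order stationary points and give algorithms for potential games. Inequality (1) is the usual step behind gradient domination in this literature. The rates obtained from gradient domination or hidden convexity by Zhang et al. (2020), Daskalakis et al. (2020) and Fatkhullin et al. (2023) are polynomial in $1/\epsilon$ when there is no strong convexity.

**Cutting planes beyond convexity.** Definition 2 adapts Vial's (1983) weak convexity of sets. Inequality (2) is a global, homogeneous form of Poliquin's (1991) primal-lower-nice condition. Hinder (2018) combines proximal terms with cutting planes to find stationary points. Criscitiello et al. (2023) describe the obstacle of halfspaces that are flat in different charts, in the setting of geodesic convexity. Our main loop resembles their ball-by-ball descent and the ball oracles of Carmon et al. (2020).

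**Centerpoints.** Topological centerpoint arguments give query-efficient algorithms on manifolds (Rusciano, 2019) and for contractions (Chen et al., 2024; Haslebacher et al., 2025). Algorithm 2 carries this idea over to opponent-dependent occupancy coordinates. Its regularizer is a quadratic version of the occupancy-weighted regularizers in Neu et al. (2017).

## B Bent Convexity and the Best-Response Value

**Proof of Lemma 2.2.** Let $p=(1-t)x+ta$, and take $m$ from Definition 2. Then
$$h(p)\le h(m)+G\|m-p\|\le(1-t)h(x)+th(a)+\kappa G\,t(1-t)\|a-x\|^2. \tag{3}$$
This is the convexity of $h+\kappa G\|\cdot\|^2$.

For (2), apply Definition 2 to $w$ and $a$. We get $m_t=w+t(a-w)+e_t$ with $\|e_t\|\le\kappa t\|a-w\|^2$. Hence
$$t\big(h(a)-h(w)\big)\ge h(m_t)-h(w)\ge t\langle g,a-w\rangle-\kappa t\|g\|\|a-w\|^2-o(t).$$
Divide by $t$ and let $t\to0$. ∎

**Proof of Theorem 3.1.** Lipschitz continuity and the convexity of $f(\cdot,y)+\kappa G\|\cdot\|^2$ pass to the maximum.

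Fix $g\in\partial\Phi(w)$ and put
$$\phi(x,y)=f(x,y)-\langle g,x\rangle+2\kappa G\|x-w\|^2.$$
Each $\phi(\cdot,y)$ is strongly convex. It therefore has a unique minimizer $x(y)$, which is continuous in $y$ by compactness. Let $\bar y$ maximize $\psi(y)=\phi(x(y),y)$, and let $\bar x=x(\bar y)$.

We claim that $\bar y$ is a best response to $\bar x$. Suppose instead that $f(\bar x,b)=f(\bar x,\bar y)+\Delta$ with $\Delta>0$. For each small $t$, bent convexity of $-f(\bar x,\cdot)$ gives a point $y'$ with $f(\bar x,y')\ge f(\bar x,\bar y)+t\Delta$ and $\|y'-\bar y\|=O(t)$. Fix $t$ so small that
$$f(\bar x,y')-f(\bar x,\bar y)>\kappa G\|y'-\bar y\|^2.$$
Let $y_s=(1-s)\bar y+sy'$ and $x_s=x(y_s)$. Applying (3) to $-f(x_s,\cdot)$ gives
$$\psi(y_s)\ge\phi(x_s,\bar y)+s\Big[f(x_s,y')-f(x_s,\bar y)-\kappa G\|y'-\bar y\|^2\Big].$$
The first term is at least $\psi(\bar y)$. The bracket is positive for small $s$, because $x_s\to\bar x$. This contradicts the choice of $\bar y$ and proves the claim.

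So $(\bar x,\bar y)$ is a saddle point of $\phi$, and $\bar x$ minimizes
$$\max_y\phi(\cdot,y)=\Phi-\langle g,\cdot\rangle+2\kappa G\|\cdot-w\|^2.$$
This function is strongly convex and has subgradient $0$ at $w$, so $\bar x=w$. Thus $w$ minimizes $\phi(\cdot,\bar y)$, which gives $g\in\partial f(\cdot,\bar y)(w)$.

We have $\Phi\ge f(\cdot,\bar y)$, with equality at $w$. So (2) for $f(\cdot,\bar y)$ implies (2) for $\Phi$. Finally, take $w$ to be a minimizer of $\Phi$ and $g=0$. Then (2) says that $w$ minimizes $f(\cdot,\bar y)$, so $(w,\bar y)$ is a saddle point of $f$. ∎

## C Analysis of Algorithm 1

We use only three properties of $\Phi$: it is $G$-Lipschitz, $\Phi+\kappa G\|\cdot\|^2$ is convex, and (2) holds. Since $N\ge4$, the parameters satisfy
$$r_{j+1}=64\kappa R_j^2\le r_j/4,\qquad \kappa r_j\le2^{-16}.$$

We first assume that step 1 is exact. To prepare for rounding, we allow the tests to be inexact:

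- Test 2 may go either way when $\tau_j/2<\|g\|\le\tau_j$.
- Test 3 may go either way when $r_j\le\|x-w\|<2r_j$.

### C.1 Adding Proximal Terms

Say that $\phi$ has *level $j$* and *center $x_j$* if
$$\phi=\Phi+\sum_{i=1}^j\frac{\sigma_i}2\|\cdot-x_i\|^2,\qquad0<\sigma_i\le\bar\sigma,\qquad\|x_{i+1}-x_i\|\le R_i.$$
The centers need not lie in $X$. The function $\Phi$ has level 0.

**Lemma C.1.** *A function $\phi$ of level $j\ge1$ satisfies (2) at every $w\in X\cap B(x_j,3R_j)$, for all $a\in X$.*

*Proof.* For each $i$ we have $\|w-x_i\|\le5R_1\le1/(2\kappa)$. Write $g\in\partial\phi(w)$ as $g=g_0+\sum_i\sigma_i(w-x_i)$ with $g_0\in\partial\Phi(w)$. Then
$$\kappa\|g_0\|\le\kappa\|g\|+\tfrac12\sum_i\sigma_i.$$
Add inequality (2) for $(\Phi,g_0)$ to the exact expansions of the quadratics at $w$. These expansions contribute $\frac12\sum_i\sigma_i\|a-w\|^2$, which cancels the extra error. ∎

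### C.2 Correctness and Cost of the Recursion

Put $J=5+\lceil\log(\Lambda/\log N)\rceil$. Then
$$3J+\Lambda\le2^{J-1}\log N\le32\Lambda.$$
Since $\tau_1=G2^{-\Lambda-1}$, this implies
$$6\bar\sigma r_J\le\tau_J,\qquad\text{and}\qquad 6\bar\sigma r_j\le2^{3J+\Lambda}\tau_j\quad(j\le J). \tag{4}$$

**Lemma C.2.**

**(a)** *Let $j<J$. Suppose $\phi$ has level $j$, center $z$, and a minimizer in $B(z,15r_j)$. Then $\mathtt{Solve}_j(\phi,z)$ makes $O(n^2\Lambda)$ calls to $\mathtt{Cut}_{j+1}$. It returns $w$ and $g\in\partial\phi(w)$ with $\|g\|\le\tau_{j+1}$ and $\|w-z\|\le3R_j$.*

**(b)** *Let $j\le J$. Suppose $\phi$ has level $j-1$ and, if $j\ge2$, that $x$ is within $R_{j-1}$ of its center. Then $\mathtt{Cut}_j(\phi,x)$ makes $O(\Lambda)$ calls to $\mathtt{Solve}_j$, and none if $j=J$. It returns $w$ and $g\in\partial\phi(w)$, where $w$ either comes from step 1 or lies in $B(x,3R_j)$. A flat answer has $\|g\|\le\tau_j$. A deep answer has*
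$$\|g\|>\tau_j/2,\qquad\|x-w\|\ge r_j,\qquad\langle g,x-w\rangle\ge\tfrac34\|g\|\|x-w\|.$$

*Proof.* We use downward induction on $j$. Part (b) at level $j$ uses part (a) at level $j$, and only when $j<J$. Part (a) at level $j$ uses part (b) at level $j+1$.

**(b)** At each visit to step 2, put $u=\sigma(x-w)$. Then $g\in\partial\phi(w)$ and $\|g-u\|\le\tau_j/8$. On the first visit this is the optimality condition of step 1. On later visits it follows from (a), whose hypothesis we check below.

Suppose test 2 fails. Then $\|g\|>\tau_j/2$, so $\|g-u\|\le\|g\|/4$. Hence $\|g\|\le\frac43\|u\|$, and
$$2\langle g,u\rangle=\|g\|^2+\|u\|^2-\|g-u\|^2\ge\tfrac{15}{16}\|g\|^2+\|u\|^2\ge\tfrac32\|g\|\|u\|.$$
This proves the claims about deep answers.

Suppose test 3 also fails. Then $\|x-w\|<2r_j$, so
$$\tau_j/2<\|g\|\le3\sigma r_j.$$
Step 4 is therefore reached only while $\sigma>\tau_j/(6r_j)$. By (4), it is reached $O(\Lambda)$ times, and never when $j=J$.

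It remains to check the hypothesis of (a) for the next call. Let $a$ minimize $\phi+\frac\sigma4\|\cdot-x\|^2$, and put $s=\|a-x\|/r_j$. Inequality (2) holds for $\phi$ at $w$, by Theorem 3.1 if $j=1$ and by Lemma C.1 otherwise. Comparing $a$ with $w$, and using $\|a-w\|\le(s+2)r_j$, we get
$$\frac\sigma4s^2r_j^2\le\phi(w)-\phi(a)+\sigma r_j^2\le3\sigma r_j^2\big[(s+2)+\kappa r_j(s+2)^2\big]+\sigma r_j^2.$$
So $s^2/4\le3s+7+3\cdot2^{-16}(s+2)^2$, which forces $s\le15$.

**(a)** Let $a\in B(z,15r_j)$ minimize $\phi$. Let $(w,g)$ be the answer to a query $x\in B(z,R_j)$.

If $w$ comes from step 1, comparing it with $a$ in that program gives $\|w-x\|\le\|a-x\|\le2R_j$. Otherwise $\|w-x\|\le3R_{j+1}\le2R_j$. In both cases $\|w-z\|\le3R_j$. So a flat answer has the stated properties.

For a deep answer, Lemma C.1 and $\|a-w\|\le4R_j$ give
$$0\ge\phi(a)-\phi(w)\ge\langle g,a-w\rangle-16\kappa R_j^2\|g\|.$$
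Now $16\kappa R_j^2=r_{j+1}/4$ and $\langle g,x-w\rangle\ge\frac34r_{j+1}\|g\|$. Hence $\langle g,a-x\rangle\le-\frac12r_{j+1}\|g\|$. The ball $K=B(a,r_{j+1}/4)$ lies in $B(z,R_j)$ and satisfies
$$\langle g,a'-x\rangle\le-\tfrac14r_{j+1}\|g\|\qquad\text{for all }a'\in K. \tag{5}$$
By Fact 2, a flat answer occurs within $O(n^2\log(nR_j/r_{j+1}))=O(n^22^j\log N)=O(n^2\Lambda)$ calls. ∎

It follows that one call to $\mathtt{Cut}_1$ executes step 1 at most $(O(n^2\Lambda^2))^J$ times.

### C.3 Proof of Theorem 3.2

**The main loop.** Let $\Phi^\star=\min\Phi$, let $x\in X$, and let $(w,g)=\mathtt{Cut}_1(\Phi,x)$. Taking $a$ to be a minimizer in (2) gives
$$\Phi(w)-\Phi^\star\le(D+\kappa D^2)\|g\|\le ND\|g\|. \tag{6}$$
A flat answer is therefore $\epsilon/2$-optimal.

Suppose the answer is deep. If $w$ comes from step 1, then $\frac{\bar\sigma}2\|x-w\|^2\le\Phi(x)-\Phi(w)\le G\|x-w\|$. Otherwise $\|x-w\|\le3R_1$. In both cases $\|x-w\|\le1/(2\kappa)$. So (2) with $a=x$, followed by (6), gives
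$$\Phi(x)-\Phi(w)\ge\tfrac14r_1\|g\|\ge2^{-16}N^{-3}\big(\Phi(w)-\Phi^\star\big).$$
Each deep round thus multiplies the error by at most $1-\theta$, where $\theta=2^{-17}N^{-3}$. After $\lceil\Lambda/\theta\rceil$ rounds, the error is at most $GD\,2^{-\Lambda}\le\epsilon/4$.

**Finite precision.** Put
$$\eta=\min\Big\{\frac{r_J}2,\ \frac{\tau_Jr_J}{16J\bar\sigma R_1},\ \frac{\theta\epsilon}{4G}\Big\}.$$
The objective in step 1 is $2\kappa G$-strongly convex. By Fact 1, we can compute in polynomial time a point $\tilde w\in X$ within $\eta$ of its exact minimizer $w$.

Every pair $(w,g)$ in the algorithm consists of such an exact minimizer and a vector $g=\sum_i\sigma_i(x_i-w)$ with at most $J$ known terms. Substituting $\tilde w$ gives $\tilde g$ with $\|\tilde g-g\|\le J\bar\sigma\eta$. We run the algorithm with $(\tilde w,\tilde g)$ and apply the analysis to the exact pairs. There are three points to check.

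- The tests $\|\tilde g\|\le\frac34\tau_j$ and $\|x-\tilde w\|\ge\frac32r_j$ stay within the allowed tolerances.
- Replacing $g$ by $\tilde g$ changes the left side of (5) by at most $2R_jJ\bar\sigma\eta\le\tau_Jr_J/8$. Since $\|g\|>\tau_{j+1}/2$, the left side stays negative. The cut is therefore valid.
- Continuing the main loop from $\tilde w$ adds at most $G\eta$ to the error per round. After contraction, the total addition is at most $G\eta/\theta\le\epsilon/4$.

Rounding $\tilde w$ to a fine dyadic grid and projecting it onto $X$ keeps the encoding lengths polynomial. Multiplying the number of rounds by the cost of $\mathtt{Cut}_1$ gives the first bound.

**Values of $f$ only.** The function $-f(x,\cdot)$ has the three properties used above, by Lemma 2.2. So $\Phi(x)$ can be evaluated by running the same algorithm on $-f(x,\cdot)$. The requested accuracies have $\mathrm{poly}(n,I)$ bits, so each evaluation takes time $\mathrm{poly}(N)\,2^{O(\log^2(n+I))}$.

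Compute an $\epsilon/2$-optimal strategy for each player in this way. A saddle point exists by Theorem 3.1, so the two strategies have duality gap at most $\epsilon$. ∎

## D Convex Markov Games

### D.1 The Time Bound

**Proof of Lemma 4.1.** Fix $y$ and use the path $m(t)$ of Lemma 2.1. It satisfies the required inequality for $U$, and
$$|\theta_s(t)-t|=t(1-t)\frac{|d_s'-d_s|}{(1-t)d_s+td_s'}\le t(1-t)\,C\,|\ln d_s'-\ln d_s|. \tag{7}$$
The last step uses $u-1\le u\ln u$ for $u\geq 1$.

To bound the last factor, write $d^x$ for $d^{x,y}$. Let $b$ agree with $x$ except at one state $s'$, where it plays a pure action. The path of Lemma 2.1 from $x$ to $b$ has initial velocity $(d^b_{s'}/d^x_{s'})(b-x)$. Along it, the state occupancy has velocity $d^b-d^x$. Hence the derivative of $\ln d_s$ at $x$ in the direction $b-x$ is
$$\frac{d^x_{s'}}{d^b_{s'}}\Big(\frac{d^b_s}{d^x_s}-1\Big),$$
which has absolute value at most $C^2$.

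Every tangent vector $\xi$ of $\mathcal X$ is a linear combination of these directions, with its own entries as coefficients. So $|\ln d_s'-\ln d_s|\le C^2\|a-x\|_1\le nC^2\|a-x\|$. By (7),
$$\|m(t)-(1-t)x-ta\|\le nC^3\,t(1-t)\|a-x\|^2.$$
The other player is symmetric. ∎

**Proof of Theorem 4.2.** Apply Theorem 3.2 with $\kappa=nC^3$ and $D=n$. Its parameter $N$ lies between $nC$ and a fixed power of $nC$, so the two definitions of $\Lambda$ agree up to a constant factor.

For rational $x$, the value $\Phi(x)$ is the maximum of a concave function over the rational polytope $\lambda_2(x,\mathcal Y)$. All state occupancies are at least $\min_s\bar d_s/C\ge2^{-\mathrm{poly}(I)}$. So this function has Lipschitz constant $2^{\mathrm{poly}(I)}$, and Fact 1 evaluates $\Phi$ in polynomial time.

Compute an $\epsilon/2$-optimal policy for each player. A saddle point exists by Theorem 3.1, so the resulting profile has gap at most $\epsilon$. ∎

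### D.2 The Query Bound

We prove Theorem 4.3 in five steps.

**Step 1: Comparable occupancies.** Let $\delta=\epsilon/(16nG)$. Let $Z=\mathcal X_\delta\times\mathcal Y_\delta$ be the set of profiles in which every action probability is at least $\delta$.

Replacing $x$ by $(1-|\mathcal A|\delta)x+\delta\mathbf 1$ moves it by at most $2|\mathcal S||\mathcal A|\delta$, and similarly for $y$. So restricting deviations to $Z$ lowers any gap by at most $2nG\delta=\epsilon/8$.

For $z\in Z$, the vector $d^z$ is the stationary distribution of the irreducible chain $\gamma P_z+(1-\gamma)\mathbf 1\varrho^\top$. By the Markov chain tree theorem, $d_s^z$ is proportional to a sum of products of $|\mathcal S|-1$ entries of this matrix, one product for each spanning tree directed toward $s$.

Suppose all action probabilities of $z,z'\in Z$ agree within a factor $c$. Then the entries of the two matrices agree within a factor $c^2$, and
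$$c^{-4|\mathcal S|}\le d^z_s/d_s^{z'}\le c^{4|\mathcal S|}.$$
This is the entrywise perturbation bound of O'Cinneide (1993).

Put $W=\delta^{-4|\mathcal S|}$ and $\omega_s(z)=d_s^z/\bar d_s$. Taking $c=1/\delta$, and then $c=1+\|z-z'\|/\delta$, gives
$$W^{-1}\le\omega_s(z)\le W,\qquad|\ln\omega_s(z)-\ln\omega_s(z')|\le4|\mathcal S|\,\|z-z'\|/\delta. \tag{8}$$

**Step 2: Regularization.** Put $\mu=\epsilon/16$, and define on $Z$
$$U^\mu=U+\mu R,\qquad R(x,y)=\frac1{|\mathcal S|W}\sum_s\omega_s(x,y)\big(\|x_s\|^2-\|y_s\|^2\big).$$
By (8), $|R|\le1$, and $U^\mu$ is $G'$-Lipschitz in each argument with $G'=6n^2G$.

Fix $(x,y)\in Z$. For every $a\in\mathcal X_\delta$,
$$d_s^{a,y}\big(\|a_s\|^2-\|y_s\|^2\big)=\sum_{\alpha\in\mathcal A}\lambda_1(a,y)_{s,\alpha}\big(2x_{s,\alpha}-\|x_s\|^2-\|y_s\|^2\big)+d_s^{a,y}\|a_s-x_s\|^2.$$
So $R(\cdot,y)$, as a function of $\lambda_1$, has a supporting linear function at every point and is convex. Symmetrically, $R(x,\cdot)$ is concave in $\lambda_2$.

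The paths of Lemma 2.1 stay in $\mathcal X_\delta$. By (8), the computation in (7) shows that they have bounded bending. Theorem 3.1 therefore gives a saddle point $z^\star$ of $U^\mu$ on $Z$. In the original game,
$$\mathrm{gap}(z^\star)\le2\mu+\epsilon/8=\epsilon/4.$$

For $z=(x,y)$ and $a=(a^1,a^2)$ in $Z$, define
$$\Gamma(a,z)=U^\mu(a^1,y)-U^\mu(x,a^2).$$
Then $\Gamma(z^\star,z)\le0$ for all $z\in Z$.

The right side of (1) is a linear function of $\lambda_1(a,y)$ that vanishes at $a=x$. Its coefficients are $(g_{s,\alpha}-\langle g_s,x_s\rangle)/d_s$. Combine this with the identity above, and do the same for the other player. From one query at $z$ we obtain a vector $p\in\mathbb R^n$ such that
$$\Gamma(a,z)\ \ge\ \langle p,\Theta_z(a)-\Theta_z(z)\rangle+\beta\|a-z\|^2\quad\text{for all }a\in Z, \tag{9}$$
where $\beta=\mu/(|\mathcal S|W^2)$.

**Step 3: Choosing the query.**

**Lemma D.1.** *For every finite nonempty $\mathcal M\subset Z$ there is $z\in Z$ with the following property. For every $p\in\mathbb R^n$, at least $|\mathcal M|/(n+1)$ points $a\in\mathcal M$ satisfy $\langle p,\Theta_z(a)-\Theta_z(z)\rangle\ge0$.*

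*Proof.* Let $\Omega\subset\mathbb R^n$ consist of the pairs $u=(u_1,u_2)$ of probability vectors on $\mathcal S\times\mathcal A$ and $\mathcal S\times\mathcal B$ that satisfy two conditions:

- each state marginal is at least $\bar d_s/W$;
- each entry is at least $\delta$ times its state marginal.

This set is convex and compact, and it contains $\Theta_z(a)$ for all $z,a\in Z$. Normalizing state by state defines a continuous map $\pi:\Omega\to Z$.

Call $\mathcal M'\subseteq\mathcal M$ *large* if $|\mathcal M'|>\frac n{n+1}|\mathcal M|$, and define
$$\mathcal C(u)=\bigcap_{\mathcal M'\text{ large}}\operatorname{conv}\Theta_{\pi(u)}(\mathcal M')\ \subseteq\ \Omega.$$
Any $n+1$ large sets share a point, so $\mathcal C(u)$ is nonempty by Helly's theorem. It is convex. Its graph is closed, because $\Theta$ and $\pi$ are continuous and $\mathcal M$ is finite. Kakutani's theorem gives $u\in\mathcal C(u)$.

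Let $z=(x,y)=\pi(u)$. The vector $u_1$ is a convex combination of occupancy measures against $y$. It therefore lies in the flow polytope of $y$, and equals $\lambda_1(x,y)$. Likewise $u_2=\lambda_2(x,y)$. So $u=\Theta_z(z)$.

The set of $a\in\mathcal M$ with $\langle p,\Theta_z(a)-u\rangle<0$ cannot be large, since $u$ is not in the convex hull of its image. Its complement has the required size. ∎

**Step 4: Some query is a good profile.** Put
$$\xi=\frac{\epsilon}{16G},\qquad\zeta=\frac{\beta\xi^2}{2G'}\le\xi.$$
Start Algorithm 2 with a $\zeta$-net $\mathcal M\subset Z$ satisfying
$$\log|\mathcal M|=O(n\log(n/\zeta))=O\big(n|\mathcal S|\log(nG/\epsilon)\big).$$
Choose each query by Lemma D.1, and cut with the vector $p$ from (9). Each round deletes at least a $1/(n+1)$ fraction of the candidates. So none remain after $O(n^2|\mathcal S|\log(nG/\epsilon))$ rounds.

Let $\hat z$ be a net point within $\zeta$ of $z^\star$, and let $z$ be the query that deletes it. By (9),
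$$\beta\|\hat z-z\|^2\le\Gamma(\hat z,z)\le\Gamma(z^\star,z)+2G'\zeta\le\beta\xi^2.$$
Hence $\|z-z^\star\|\le2\xi$. The gap is $2G$-Lipschitz, so
$$\mathrm{gap}(z)\le\epsilon/4+4G\xi=\epsilon/2.$$

**Step 5: Selecting the output.** The gap of a profile against deviations in $Z$ is determined by two convex programs, over $\lambda_1(\mathcal X_\delta,y)$ and $\lambda_2(x,\mathcal Y_\delta)$. By (1), one query supplies a value and a subgradient for either program.

For a convex function with values in $[-V,V]$ on a body of dimension at most $n$, the center-of-gravity method has error at most $2V(1-1/e)^{t/n}$ after $t$ queries (Bubeck, 2015, Theorem 2.1). After a constant shift we may take $V=nG$.

So $O(n\log(nG/\epsilon))$ queries determine the restricted gap within $\epsilon/8$. By Step 1, they determine the true gap within $\epsilon/4$. The profile with the smallest estimate therefore has gap at most $\epsilon/2+2\cdot\epsilon/4=\epsilon$.

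The total number of queries is $O(n^3|\mathcal S|\log^2(nG/\epsilon))$. ∎
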